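\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\title{Pattern Complexity And Mixing In Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defini}[theo]{Definition}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{hypo}[theo]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Xx}{{\mathcal X}}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $\Omega$ be a $\ZM^d$-subshift, or a space of tilings of $\RM^d$ with finite local complexity, and let $P(\rho)$ be the number of its patches of radius $\rho$. It is proved that if $\Omega$ carries a nontrivial mixing measure, then $P(\rho)/\rho^d$ tends to infinity. Conversely, for every function $f$ tending to infinity there is a minimal, uniquely ergodic example, mixing of all orders, with $P(\rho)\le f(\rho)\rho^d$ for large $\rho$.

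\vspace{.1cm}

\noindent This settles in every dimension the problem of the least complexity compatible with mixing, which was raised by Ferenczi and solved by Creutz for one-dimensional subshifts. The lower bound comes from sliding a patch along its periods until none is left. The examples are hierarchical deformations of a lattice.
\end{abstract}

\tableofcontents

\section{Introduction}

How few patterns can a mixing tiling have? This article gives the answer in every dimension, both for subshifts and for tilings of Euclidean space.

\subsection{Results}

Let $\Omega$ be either a subshift with its $\ZM^d$-action, or a space of tilings with finite local complexity with its $\RM^d$-action. Its {\em complexity} $P(\rho)$ is the number of patches of radius $\rho$, up to translation. For a subshift one may use instead the number $p(n)$ of patterns on a cube of side $n$. An invariant measure is {\em mixing} when distant events are asymptotically independent. Measures carried by a fixed point are excluded throughout.

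\vspace{.1cm}

The first result is that the existence of a mixing measure forces
\[
\lim_{\rho\to\infty} P(\rho)/\rho^d=\infty
\]
(Corollary~\ref{cor-lower}). Neither minimality nor a hierarchical structure is assumed. The result follows from a quantitative statement (Theorem~\ref{thm-rigid}): if $P(\rho)\le C\rho^d$ along some sequence of radii tending to infinity, then every ergodic measure without periodic rays is partially rigid. The rigidity constant depends only on $C$, on $d$ and on the size of the tiles.

\vspace{.1cm}

The obstacle in the proof is local periodicity. A patch without short periods has of the order of $\rho^d$ distinct translates, so there is room for only boundedly many such patches. A periodic patch costs much less. For $d\ge2$ it is not enough to move to the edge of the periodic region, since that edge may itself be periodic. It is shown that each move of this kind can be made to lower the dimension of the space of periods (Lemma~\ref{lem-slide}). All patches of radius $\rho$ are then read in boundedly many models (Proposition~\ref{prop-models}). The overlaps between these models form a finite labelled graph, which controls the return vectors.

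\vspace{.1cm}

The second result is that no rate of divergence can be added to the first. Given any function $f$ tending to infinity, there is a minimal and uniquely ergodic $\Omega$, mixing of all orders, such that
\[
P(\rho)\le f(\rho)\,\rho^d
\]
for all large $\rho$ (Theorem~\ref{thm-examples}). It can be chosen to be a $\ZM^d$-subshift on two letters, or the hull of a Delone set of $\RM^d$.

\vspace{.1cm}

Here the difficulty is that mixing requires large relative displacements between neighbouring blocks of a hierarchy, while each new displacement tends to create new small patches along the interface. In the construction, only the core of a block is displaced. The displacement is built up by unit steps across concentric shells of sub-blocks. Two neighbouring blocks, of whatever generation, then meet in a bounded number of relative positions (Lemma~\ref{lem-arrays}).

\subsection{Background}

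Substitution subshifts are never mixing, as was shown by Dekking and Keane \cite{DK78}, and Katok proved the same for interval exchanges \cite{Ka80}. In the nineties Ferenczi raised the question of the least complexity of a mixing subshift \cite{Fe95,Fe96}. He excluded minimal subshifts of linear complexity and gave a mixing example of quadratic complexity. Creutz, Pavlov and Rodock came within logarithmic factors of linear growth \cite{CPR23}. The gap was closed by Creutz \cite{Cr26a}: a mixing $\ZM$-subshift satisfies $p(n)/n\to\infty$, and the divergence can be arbitrarily slow. His proof uses combinatorics on words for the lower bound and rank-one transformations for the examples. Thresholds for weaker mixing properties in dimension one are discussed in \cite{Cr26b}.

\vspace{.1cm}

In higher dimension, absence of mixing was known for particular classes: self-affine tilings \cite{So97}, linearly repetitive Delone sets \cite{ACCDP15}, and fusion tilings under boundedness assumptions on the fusion rule \cite{FS14}. Mixing $\ZM^d$-actions of rank one were constructed in \cite{AS99}. Neither half of Creutz's theorem appears to have been known for any $d\ge2$, and this is the contribution of the present article. It should be kept in mind that non-periodicity alone does not force complexity of order $n^d$: two skew lines in $\ZM^3$ give $O(n^2)$ patterns \cite{ST00}. See \cite{LP03} for the complexity of Delone sets in general.

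\vspace{.1cm}

Several known devices are used below. Counting the distinct translates of a non-periodic word goes back to Boshernitzan \cite{Bo84}. Partial rigidity is deduced from a bounded set of return vectors as in \cite{DK78,Ka80}. Relative positions of neighbouring patches are recorded by edges labelled with translation vectors, like the horizontal edges of \cite{BJS10}. The examples are given by fusion rules \cite{FS14}, and their displacements are chosen at random, like Ornstein's spacers \cite{Or72}. A joining is recognized as a product through an additional invariance, as in \cite{JRS80}.

\vspace{.3cm}

Section~\ref{sect-config} fixes the vocabulary. The lower bound is proved in Section~\ref{sect-lower}. The examples are built in Section~\ref{sect-examples}, which can be read independently of Section~\ref{sect-lower}.

\section{Configurations and their dynamics}
\label{sect-config}

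Subshifts and tilings will be treated together. The letter $G$ stands for $\ZM^d$ or $\RM^d$, and integrals over $G$ refer to counting measure or Lebesgue measure accordingly. The Euclidean norm is $|\cdot|$ and the maximum norm is $\|\cdot\|$. The closed Euclidean ball with centre $w$ and radius $\rho$ is $B(w,\rho)$, and $B(\rho)=B(0,\rho)$.

\subsection{Configurations and complexity}

\begin{defini}
Let $\Aa$ be a finite set of colours and let $\ast$ be an additional symbol.
\begin{enumerate}[(i)]
\item A {\em configuration} is a map $x:\RM^d\to\Aa\cup\{\ast\}$ whose {\em support} $\Lambda(x)=\{u: x(u)\ne\ast\}$ is uniformly discrete and relatively dense. Its translates are given by $T^wx(u)=x(u+w)$.
\item The {\em window} $x[w,\rho]$ is the restriction of $T^wx$ to $B(\rho)$. It is called a {\em patch} if $w\in\Lambda(x)$.
\end{enumerate}
\end{defini}

Two configurations are close if they agree on a large ball after a small translation.

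\begin{defini}
A {\em $G$-system} is a nonempty, closed, $G$-invariant set $\Omega$ of configurations such that
\begin{enumerate}[(i)]
\item for some $R_0$, called a {\em covering radius}, every ball of radius $R_0$ meets the support of every $x\in\Omega$;
\item for each $\rho$, the number $P(\rho)$ of patches of radius $\rho$ of elements of $\Omega$ is finite;
\item if $G=\ZM^d$, every support equals $\ZM^d$.
\end{enumerate}
\end{defini}

Such a space is compact and metrizable. By (ii), the set $D(\Omega)=\bigcup_{x\in\Omega}(\Lambda(x)-\Lambda(x))$ is a countable subset of $G$. A Borel set is {\em local} if, for some $\rho_0$, membership of $x$ depends only on $x[0,\rho_0]$. The local sets form an algebra which generates the Borel $\sigma$-algebra.

\begin{rem}
\label{rem-dictionary}
\begin{enumerate}[(i)]
\item The $\ZM^d$-systems are the subshifts. They have covering radius $\sqrt d$, and
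\begin{equation}
\label{eq-pP}
P(\rho)\le p(2\lfloor\rho\rfloor+1)\,,\qquad p(n)\le P(n\sqrt d)\,.
\end{equation}
\item A tiling with finite local complexity gives a configuration, by marking a point in each tile with the colour of its prototile. A configuration gives its coloured Voronoi tiling. These operations change the radii of patches by bounded amounts, which affects none of the results.
\item The {\em suspension} of a subshift $\Omega$ is the $\RM^d$-system $\{T^ux: x\in\Omega,\ u\in\RM^d\}$. It has the same function $P$. If $x$ is distributed according to an invariant measure, and $u$ is independent and uniform in $[0,1)^d$, the law of $T^ux$ is an invariant measure on the suspension.
\end{enumerate}
\end{rem}

\subsection{Mixing and partial rigidity}

\begin{defini}
Let $\mu$ be a $G$-invariant probability measure on a $G$-system.
\begin{enumerate}[(i)]
\item $\mu$ is {\em $k$-fold mixing} if it is not a point mass and if, for all Borel sets $A_1,\dots,A_k$,
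\[
\mu(T^{-t_1}A_1\cap\dots\cap T^{-t_k}A_k)\longrightarrow\mu(A_1)\cdots\mu(A_k)
\]
as the mutual distances of $t_1,\dots,t_k\in G$ tend to infinity. It is {\em mixing} if this holds for $k=2$, and {\em mixing of all orders} if it holds for every $k$.
\item For $\delta>0$, $\mu$ is {\em $\delta$-rigid} if there is a sequence $t_n\to\infty$ in $G$ such that $\liminf_n\mu(A\cap T^{-t_n}A)\ge\delta\mu(A)$ for every Borel set $A$. It is {\em partially rigid} if it is $\delta$-rigid for some $\delta>0$.
\end{enumerate}
\end{defini}

A mixing measure has no atom, so it has sets with $0<\mu(A)<\delta$. It is therefore never partially rigid.

\section{Complexity and partial rigidity}
\label{sect-lower}

\subsection{Periods and periodic rays}

\begin{defini}
A configuration $x$ has a {\em $\rho$-ray} if there are $w,t\in\RM^d$, with $0<|t|\le\rho$, such that $x[w+jt,\rho]=x[w,\rho]$ for all integers $j\ge0$. An invariant measure has {\em no periodic rays} if, for every large enough $\rho$, almost no configuration has a $\rho$-ray.
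\end{defini}

\begin{lemma}
\label{lem-noray}
A mixing measure has no periodic rays.
\end{lemma}

\begin{proof}
Choose a local set $A$, determined by $x[0,\rho_0]$, with $0<\mu(A)<1$. Let $\rho\ge\rho_0+R_0+\sqrt d$, and let $x$ have a $\rho$-ray given by $w$ and $t$. The ball $B(w,\rho)$ meets the support of $x$, so $t\in D(\Omega)$. If $w'\in\ZM^d$ is within $\sqrt d$ of $w$, the sequence $1_A(T^{w'+jt}x)$, $j\ge0$, is constant. For fixed $w'$ and $t\neq0$ this event is null by Birkhoff's theorem, because $T^t$ is ergodic. There are countably many pairs $(w',t)$.
\end{proof}

The next steps take place at a single scale. The following assumption is in force up to and including Proposition~\ref{prop-return}.

\begin{hypo}
\label{hypo-scale}
$\Omega$ is an $\RM^d$-system with covering radius $R_0$. The numbers $C$, $\rho$ and $\ell=\rho/(8d)$ satisfy
\[
\ell\ge4R_0\,,\qquad P(4^d\rho)\le C\,(4^d\rho)^d\,.
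\]
The set of $x\in\Omega$ having no $\rho$-ray is denoted by $\Omega'$.
\end{hypo}

\begin{defini}
A vector $t$ is a {\em period} of $x$ on a ball if $x(u)=x(u+t)$ whenever $u$ and $u+t$ both belong to that ball. It is {\em short} if $0<|t|\le\ell$. The linear span of the short periods of $x$ on $B(w,\sigma)$ is written $S_x(w,\sigma)$.
\end{defini}

The space $S_x(w,\sigma)$ depends only on the window $x[w,\sigma]$, and it can only shrink as $\sigma$ grows. Since balls are convex, integer multiples of a period are periods.

\begin{lemma}
\label{lem-slide}
Let $x\in\Omega'$, $w\in\RM^d$ and $\sigma\ge\rho$, with $S_x(w,\sigma)\ne\{0\}$. Then there is $w'\in\RM^d$ such that
\[
x[w',\sigma]=x[w,\sigma]\qquad\text{and}\qquad S_x(w',3\sigma)\subsetneq S_x(w,\sigma)\,.
\]
\end{lemma}

\begin{proof}
Put $S=S_x(w,\sigma)$. Every $w'$ with $x[w',\sigma]=x[w,\sigma]$ satisfies $S_x(w',3\sigma)\subset S$. Assume that equality always holds. In particular $x$ has a short period $t\in S$ on $B(w,3\sigma)$. Set
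\[
Z=\{z\in\RM^d: x(z)\ne x(z+t)\}\,,
\]
\[
W=\{u+u' : u\in S,\ u'\in S^\perp,\ |u|\le\sigma,\ |u'|\le\sigma\}\,.
\]
Since $B(\sigma)\subset W\subset B(\sqrt2\,\sigma)$, the set $w+W$ does not meet $Z$.

If $w+jt+W$ does not meet $Z$, then $x[w+(j+1)t,\sigma]=x[w+jt,\sigma]$. As $x$ has no $\rho$-ray, there is a least $j\ge1$ such that $w+jt+W$ meets $Z$. Let $w'=w+jt$. Then $x[w',\sigma]=x[w,\sigma]$ and
\begin{equation}
\label{eq-free}
(w'-t+W)\cap Z=\emptyset\,.
\end{equation}
By assumption, $S$ has a basis $t_1,\dots,t_k$ made of short periods of $x$ on $B(w',3\sigma)$.

Pick $z=w'+u+u'$ in $Z\cap(w'+W)$, with $u\in S$ and $u'\in S^\perp$. The segment from $z$ to $w'+u'$ lies in $w'+W$. Write $-u=\sum_ac_at_a$ and follow the point $z+\sum_a\lfloor\theta c_a\rfloor t_a$ as $\theta$ goes from $0$ to $1$, changing one coefficient at a time. This gives a chain $z=z_0,z_1,\dots,z_q$ with steps $\pm t_a$. Each $z_i$ is within $d\ell$ of the segment, and $z_q-(w'+u')$ is a vector of $S$ of length at most $d\ell$.

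Since $\sqrt2\,\sigma+(d+1)\ell\le3\sigma$, all the points $z_i$ and $z_i+t$ belong to $B(w',3\sigma)$. Hence $x(z_q)=x(z)$ and $x(z_q+t)=x(z+t)$, so $z_q\in Z$. But $z_q-(w'-t)$ is the sum of $u'$ and of a vector of $S$ of length at most $(d+1)\ell\le\sigma$. It therefore belongs to $W$, which contradicts \eqref{eq-free}.
\end{proof}

\subsection{A finite graph of windows}

\begin{proposi}
\label{prop-models}
There are $y_1,\dots,y_M\in\Omega$, with $M\le C\,(32\,d\,4^dR_0)^d$, such that every window of radius $\rho$ of every $x\in\Omega'$ equals $y_m[o,\rho]$ for some $m\le M$ and some $o\in B(\ell)$.
\end{proposi}

\begin{proof}
Let $Y$ be the set of $y\in\Omega$ having no short period on $B(3^d\rho)$. After at most $d$ applications of Lemma~\ref{lem-slide} and a translation, every window of radius $\rho$ of an element of $\Omega'$ is seen to equal $y[0,\rho]$ for some $y\in Y$.

For $y\in Y$ consider the set of patches
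\[
\Pp(y)=\bigl\{\,y[a,3^d\rho+\ell]\ :\ a\in\Lambda(y)\cap B(\ell/2)\bigr\}\,.
\]
Distinct points $a,a'$ give distinct patches, since otherwise $a'-a$ would be a short period of $y$ on $B(3^d\rho)$. The balls of radius $R_0$ around these points cover $B(\ell/4)$. Hence $\Pp(y)$ has at least $(\ell/(4R_0))^d$ elements.

Take a maximal family $y_1,\dots,y_M$ in $Y$ for which the sets $\Pp(y_m)$ are pairwise disjoint. Then $M(\ell/(4R_0))^d\le P(4^d\rho)$, which gives the bound on $M$. By maximality, each $y\in Y$ satisfies $y[a,3^d\rho+\ell]=y_m[a',3^d\rho+\ell]$ for some $m$ and some $a,a'\in B(\ell/2)$. It follows that $y[0,\rho]=y_m[a'-a,\rho]$.
\end{proof}

For each window in the proposition, fix one admissible pair $(m,o)$. Given $x\in\Omega'$ and $w\in\RM^d$, let $(m_x(w),o_x(w))$ be the pair attached to $x[w,\rho]$, and put $\varphi_x(w)=w-o_x(w)$. Then
\begin{equation}
\label{eq-chart}
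x(z)=y_{m_x(w)}\bigl(z-\varphi_x(w)\bigr)\qquad\text{for } z\in B(w,\rho)\,.
\end{equation}

\begin{defini}
The {\em overlap graph} has vertices $1,\dots,M$. It has an edge from $m$ to $m'$ with label $g\in B(\rho/2)$ whenever
\[
y_m(u)=y_{m'}(u-g)\qquad\text{for all } u\in B(\rho/2)\,.
\]
A vertex $m$ is {\em periodic} if $y_m$ has a short period on $B(\rho/2)$. The set of labels of the edges leaving non-periodic vertices is denoted by $\Hh$.
\end{defini}

\begin{lemma}
\label{lem-graph}
\begin{enumerate}[(i)]
\item $\Hh$ has at most $M^2(8d+1)^d$ elements.
\item If $x\in\Omega'$, $|w-w'|\le\rho/4$ and $m_x(w)$ is not periodic, then $\varphi_x(w')-\varphi_x(w)\in\Hh$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g\ne g'$ label two edges from $m$ to $m'$. If $u$ and $u+g'-g$ lie in $B(\rho/2)$, then
\[
y_m(u)=y_{m'}(u-g)=y_m(u+g'-g)\,.
\]
So $g'-g$ is a period of $y_m$ on that ball, and $|g'-g|>\ell$ if $m$ is not periodic. By comparison of volumes, $B(\rho/2)$ contains at most $(1+\rho/\ell)^d$ points at mutual distances greater than $\ell$.

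(ii) The vector $g=\varphi_x(w')-\varphi_x(w)$ has length at most $\rho/4+2\ell\le\rho/2$. For $u\in B(\rho/2)$, the point $z=u+\varphi_x(w)$ lies in both $B(w,\rho)$ and $B(w',\rho)$. Equation~\eqref{eq-chart} gives $y_{m_x(w)}(u)=x(z)=y_{m_x(w')}(u-g)$.
\end{proof}

\subsection{Return vectors}

For $t\in\RM^d$ let $E(t)=\{x\in\Omega: x[0,\ell]=x[t,\ell]\}$.

\begin{proposi}
\label{prop-return}
There is $\delta>0$, depending only on $C$, $d$ and $R_0$, with the following property. If $\mu$ is an invariant probability measure for which $\Omega'$ has full measure, then $\mu(E(t))\ge\delta$ for some $t$ with $|t|\ge\ell/2$.
\end{proposi}

\begin{proof}
Let $K=\max\{1,4^dR_0(2C)^{1/d}\}$. Let $U$ be the set of $x\in\Omega$ such that $x[0,\rho]=x[t,\rho]$ for some $t$ with $0<|t|\le3K\rho$. It is a Borel set, since such a $t$ lies in $D(\Omega)$. The first step is to show that
\begin{equation}
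\label{eq-half}
\mu(U)\ge1/2\,.
\end{equation}
Fix $x\in\Omega$. Call a point of $\Lambda(x)\cap B(K\rho+R_0)$ {\em single} if no other point of this set has the same patch of radius $\rho+R_0$. There are at most $P(4^d\rho)$ single points. The proportion of $B(K\rho)$ lying within $R_0$ of one of them is therefore at most $C(4^dR_0/K)^d\le1/2$. Every other $w\in B(K\rho)$ is within $R_0$ of a point which is not single, so that $T^wx\in U$. Integration over $x$ and $w$ gives \eqref{eq-half}.

Next, for each periodic vertex $m$, choose a period $t_m$ of $y_m$ on $B(\rho/2)$ with $\ell/2\le|t_m|\le\ell$. A suitable multiple of a short period will do. Since $3\ell\le\rho/2$, equation~\eqref{eq-chart} shows that, for periodic $m$,
\begin{equation}
\label{eq-periodic}
m_x(w)=m\quad\Longrightarrow\quad T^wx\in E(t_m)\,.
\end{equation}

Let $\Gamma=\frac{\rho}{4d}\ZM^d\cap B(3K\rho)$. Its cardinality $N$ depends only on $K$ and $d$. Consider $x\in U\cap\Omega'$ such that $m_x(w)$ is non-periodic for all $w\in\Gamma$, and let $t$ be as in the definition of $U$. Then $t$ is a period of $x$ on $B(\rho)$, hence of $y_{m_x(0)}$ on $B(\rho/2)$, and so $|t|>\ell$.

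Rounding the coordinates of $t$ towards $0$ gives a point of $\Gamma$ within $\rho/4$ of $t$. Hence there is a chain $0=w_0,\dots,w_q=t$ with $q\le N$, with steps of length at most $\rho/4$, and with $w_0,\dots,w_{q-1}\in\Gamma$. The windows at $0$ and $t$ are equal, so $o_x(t)=o_x(0)$ and
\[
t=\varphi_x(t)-\varphi_x(0)=\sum_{i=0}^{q-1}\bigl(\varphi_x(w_{i+1})-\varphi_x(w_i)\bigr)\,.
\]
By Lemma~\ref{lem-graph}(ii), $t$ belongs to the set $\Sigma$ of vectors of length greater than $\ell$ which are sums of at most $N$ elements of $\Hh$.

Together with \eqref{eq-periodic}, this proves
\[
U\cap\Omega'\ \subset\ \bigcup_{w\in\Gamma}\ \bigcup_{m\text{ periodic}}T^{-w}E(t_m)\ \cup\ \bigcup_{t\in\Sigma}E(t)\,.
\]
There are at most $NM+(\#\Hh+1)^N$ sets on the right. This number is bounded in terms of $C$, $d$ and $R_0$, by Proposition~\ref{prop-models} and Lemma~\ref{lem-graph}(i). The conclusion follows from \eqref{eq-half} and the invariance of $\mu$.
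\end{proof}

It remains to let the scale go to infinity.

\begin{theo}
\label{thm-rigid}
Let $\Omega$ be a $G$-system with covering radius $R_0$, such that $\liminf_{\rho\to\infty}P(\rho)/\rho^d<C$. Then every ergodic measure on $\Omega$ with no periodic rays is $\delta$-rigid, where $\delta>0$ depends only on $C$, $d$ and $R_0$.
\end{theo}

\begin{proof}
Let $\mu$ be such a measure. Choose $\rho_n\to\infty$ with $P(4^d\rho_n)\le C(4^d\rho_n)^d$, and put $\ell_n=\rho_n/(8d)$. For large $n$, Proposition~\ref{prop-return} applies to $\mu$ if $G=\RM^d$. It applies to the suspension of $\mu$ if $G=\ZM^d$, because having a $\rho$-ray is invariant under all translations. It gives a vector $t_n$ with $|t_n|\ge\ell_n/2$. As $E(t_n)$ is nonempty and $\ell_n\ge R_0$, this vector lies in $D(\Omega)\subset G$. In both cases the set
\[
E_n=\{x\in\Omega: x[0,\ell_n-\sqrt d]=x[t_n,\ell_n-\sqrt d]\}
\]
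has measure at least $\delta$.

Let $A$ be a local set, determined by $x[0,\rho_0]$, and let $F_n=G\cap B(\ell_n-\sqrt d-\rho_0)$. For $x\in E_n$ and $u\in F_n$, the conditions $T^ux\in A$ and $T^{u+t_n}x\in A$ are equivalent. Therefore
\[
\mu(A\cap T^{-t_n}A)\ge\int_{E_n}1_A(T^ux)\,d\mu(x)\qquad(u\in F_n)\,.
\]
Average over $u\in F_n$. By the mean ergodic theorem the right-hand side becomes $\mu(E_n)\mu(A)+o(1)$. So $\liminf_n\mu(A\cap T^{-t_n}A)\ge\delta\mu(A)$ for local sets, and by approximation for all Borel sets.
\end{proof}

\begin{coro}
\label{cor-lower}
If a $G$-system carries a mixing measure, then $P(\rho)/\rho^d\to\infty$. In particular, a $\ZM^d$-subshift carrying a mixing measure satisfies $p(n)/n^d\to\infty$.
\end{coro}

\begin{proof}
A mixing measure is ergodic, has no periodic rays by Lemma~\ref{lem-noray}, and is not partially rigid. Apply Theorem~\ref{thm-rigid}, and \eqref{eq-pP} for the second statement.
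\end{proof}

\section{Examples: mixing systems of low complexity}
\label{sect-examples}

Let $\Xx$ be the space of subsets of $G$ whose points are at mutual $\|\cdot\|$-distance at least $1$. With the Chabauty--Fell topology it is compact and metrizable, and $G$ acts on it by $T^w\Lambda=\Lambda-w$. For $G=\ZM^d$ this is the full shift on two letters. For $G=\RM^d$, a nonempty closed invariant subset of $\Xx$, with a common covering radius and finitely many patches of each radius, is an $\RM^d$-system with one colour. The two topologies agree on it.

A function on $\Xx$ is {\em $R$-local} if it depends only on $\Lambda\cap[-R,R]^d$. The number $R$ is always taken to be a positive integer. Continuous local functions are dense in $C(\Xx)$.

Displacements will be encoded by a homomorphism $\gamma:\ZM^b\to G$. If $G=\ZM^d$, let $b=d$ and let $\gamma$ be the identity. If $G=\RM^d$, let $b=2d$ and $\gamma(v,v')=(v+\sqrt2\,v')/3$. In both cases $\gamma$ has dense image, satisfies $\|\gamma(v)\|\le\|v\|$, and sends nonnegative vectors to nonnegative vectors.

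\subsection{Blocks and arrays}

The construction depends on integers $r_n\ge2$ and $s_n\ge1$, and on maps
\[
\xi_n:\{0,\dots,r_n-1\}^d\longrightarrow V_n=\{0,\dots,s_n-1\}^b\qquad(n\ge0)\,,
\]
which are extended periodically to $\ZM^d$. Put $L_0=2$ and $L_{n+1}=r_nL_n$. The {\em depth} of $i\in\{0,\dots,r_n-1\}^d$ is
\[
\tau_n(i)=\min_{1\le a\le d}\ \min\{i_a,\,r_n-1-i_a\}\,.
\]
For $v\in\ZM^b$ and an integer $\tau$, the vector with coordinates $\min\{v_a,\tau\}$ is written $v\wedge\tau$.

\begin{defini}
\label{def-blocks}
\begin{enumerate}[(i)]
\item The {\em $n$-block of type $v\in V_n$} is the finite set $Q_n(v)\subset G$ defined by $Q_0(v)=\{0\}$ and
\[
Q_{n+1}(v)=\bigcup_{i\in\{0,\dots,r_n-1\}^d}\Bigl(Q_n(\xi_n(i))+L_ni+\gamma\bigl(v\wedge\tau_n(i)\bigr)\Bigr)\,.
\]
\item An {\em $n$-array} is a set of the form
\[
\bigcup_{k\in\ZM^d}\bigl(Q_n(v(k))+\Phi(k)\bigr)\,,\qquad\Phi(k)=c+L_nk+\gamma(h(k))\,,
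\]
where $c\in G$, the map $v:\ZM^d\to V_n$ is arbitrary, and $h:\ZM^d\to\ZM^b$ satisfies $\|h(k)-h(k')\|\le\|k-k'\|$. The set of $n$-arrays is denoted by $\Omega_n$.
\end{enumerate}
\end{defini}

Thus all $(n+1)$-blocks are made of the same $n$-blocks. The type only specifies how far the deep ones are displaced. The $a$-th coordinate of $\gamma(v\wedge\tau_n(i))$ lies between $0$ and $r_n-1-i_a$, so by induction
\begin{equation}
\label{eq-contain}
Q_n(v)\subset[0,L_n-2]^d\,.
\end{equation}

\begin{lemma}
\label{lem-geometry}
Every $n$-array has the following properties.
\begin{enumerate}[(i)]
\item $(L_n-1)\|k-k'\|\le\|\Phi(k)-\Phi(k')\|\le(L_n+1)\|k-k'\|$.
\item For each $w\in\RM^d$ there is $k$ with $\|w-\Phi(k)\|\le L_n$.
\item The cubes $\Phi(k)+[0,L_n-1)^d$ are pairwise disjoint. On each of them the array coincides with the corresponding block.
\end{enumerate}
\end{lemma}

\begin{proof}
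Property (i) follows from the condition on $h$, and (iii) follows from (i) and \eqref{eq-contain}. For (ii), let $k$ minimize $\eta=\|w-\Phi(k)\|$ and suppose $\eta>L_n$. There is $e\in\{-1,0,1\}^d$ with $\|w-\Phi(k)-L_ne\|\le\max\{\eta-L_n,L_n/2\}$. Then $\|w-\Phi(k+e)\|\le\max\{\eta-L_n,L_n/2\}+1<\eta$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem-arrays}
The sets $\Omega_n$ form a decreasing sequence of nonempty, compact, $G$-invariant subsets of $\Xx$.
\end{lemma}

\begin{proof}
Take an $(n+1)$-array and index its $n$-blocks by $r_nk+i$, with $i\in\{0,\dots,r_n-1\}^d$. They are placed as in Definition~\ref{def-blocks}(ii), with
\[
h'(r_nk+i)=h(k)+v(k)\wedge\tau_n(i)\,.
\]
Consider two indices $r_nk+i$ and $r_nk'+i'$ at $\|\cdot\|$-distance $1$. If $k=k'$, their depths differ by at most $1$. If $k\ne k'$, both depths vanish and $\|k-k'\|=1$. In both cases the values of $h'$ differ by at most $1$. Hence $\Omega_{n+1}\subset\Omega_n$.

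The inclusion $\Omega_0\subset\Xx$ follows from Lemma~\ref{lem-geometry}(i). By Lemma~\ref{lem-geometry}(ii), an $n$-array can be indexed so that $h(0)=0$ and $\|c\|\le L_n$. The data $(c,v,h)$ then range over a compact space, and the array depends continuously on them. Invariance is clear.
\end{proof}

Let $\Omega_\infty=\bigcap_n\Omega_n$. Its elements are $0$-arrays, so they meet every ball of radius $2\sqrt d$. The next estimate shows in particular that $\Omega_\infty$ is a $G$-system.

\begin{proposi}
\label{prop-count}
If $n\ge1$ and $L_{n-1}<\rho\le L_n$, the complexity of $\Omega_\infty$ satisfies
\[
P(\rho)\le(3r_{n-1})^d\,(9s_n)^{b\,9^d}\,\rho^d\,.
\]
\end{proposi}

\begin{proof}
Consider the patch of radius $\rho$ centred at $w$ in an $n$-array. If $G=\ZM^d$, choose $k$ by Lemma~\ref{lem-geometry}(ii). If $G=\RM^d$, let $k$ be the index of the block containing $w$. In both cases $\|w-\Phi(k)\|\le L_n$, and once $v(k)$ is known there are at most $(3L_n)^d$ possibilities for $w-\Phi(k)$.

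A block of index $k'$ meeting $B(w,\rho)$ satisfies $\|\Phi(k')-\Phi(k)\|\le3L_n$. As $L_n\ge4$, this gives $\|k'-k\|\le4$. For each of these $9^d$ indices there are $s_n^b$ choices of $v(k')$ and at most $9^b$ choices of $h(k')-h(k)$. These data determine the patch, and $L_n\le r_{n-1}\rho$.
\end{proof}

\subsection{The invariant measure}

Let $Y_n=Q_n(0)+L_n\ZM^d$. This is a periodic $n$-array. Let $\mu_n$ be the law of $T^wY_n$ for $w$ uniform in $G\cap[0,L_n)^d$. It is an invariant measure on $\Omega_n$.

\begin{proposi}
\label{prop-measure}
The system $\Omega_\infty$ has a unique invariant probability measure $\mu$, and $\mu$ is not a point mass. For every $R$-local Borel function $F:\Xx\to[0,1]$,
\begin{equation}
\label{eq-approx}
|\mu(F)-\mu_{n+1}(F)|\le 2d(R+1)/L_n\,.
\end{equation}
\end{proposi}

\begin{proof}
It will be shown that $|\nu(F)-\nu'(F)|\le2d(R+1)/L_n$ for any two invariant probability measures $\nu,\nu'$ on $\Omega_{n+1}$. This gives both uniqueness and \eqref{eq-approx}. One may assume $2R+1<L_n$. Let $O=G\cap[R,L_n-1-R)^d$ and
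\[
\beta(F)=(L_{n+1}+1)^{-d}\sum_{i\in\{0,\dots,r_n-1\}^d}\ \int_OF\bigl(T^wQ_n(\xi_n(i))\bigr)\,dw\,.
\]

Let $\Lambda$ be an $(n+1)$-array. To each of its $n$-blocks attach the corresponding translate of $O$. By Lemma~\ref{lem-geometry}(iii) these translates are disjoint, and the integral of $F(T^w\Lambda)$ over those coming from one $(n+1)$-block equals $(L_{n+1}+1)^d\beta(F)$. By Lemma~\ref{lem-geometry}(i) and (ii), the $(n+1)$-blocks of $\Lambda$ have lower density at least $(L_{n+1}+1)^{-d}$. So the lower limit of the averages of $F(T^w\Lambda)$ over large centred cubes is at least $\beta(F)$. Fatou's lemma gives $\nu(F)\ge\beta(F)$.

The same applies to $1-F$. Moreover
\[
\beta(F)+\beta(1-F)\ge\Bigl(\frac{L_n-1-2R}{L_n+1}\Bigr)^d\ge1-\frac{2d(R+1)}{L_n}\,.
\]
Hence $\beta(F)\le\nu(F)\le\beta(F)+2d(R+1)/L_n$, and likewise for $\nu'$.

For $G=\RM^d$, no element of $\Omega_\infty$ is fixed by all translations. For $G=\ZM^d$, each $Y_n$ has density $2^{-d}$, so $\mu\{\Lambda:0\in\Lambda\}=2^{-d}$ by \eqref{eq-approx}. In both cases $\mu$ is not a point mass.
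\end{proof}

\subsection{Mixing}

The maps $\xi_n$ are now chosen to look like independent samples. A {\em box} is a product of intervals of integers. Given $r$ and $s$, let $U_m$, $m\in(\ZM/r\ZM)^d$, be independent random variables, uniform in $V=\{0,\dots,s-1\}^b$.

\begin{defini}
\label{def-uniform}
A map $\xi:(\ZM/r\ZM)^d\to V$ is {\em $s$-uniform} if
\[
\Bigl|\,\sum_{i\in J}\psi\bigl(\xi(i+m_1),\dots,\xi(i+m_k)\bigr)-\#J\cdot\EM\,\psi(U_{m_1},\dots,U_{m_k})\Bigr|\le\frac{r^d}{s}
\]
for all $k\le s$, all residues $m_1,\dots,m_k$, distinct or not, all boxes $J\subset\{0,\dots,r-1\}^d$ and all maps $\psi:V^k\to[0,1]$.
\end{defini}

\begin{lemma}
\label{lem-random}
There is a nondecreasing sequence of integers $r(s)\ge2s^2$ such that an $s$-uniform map exists whenever $r\ge r(s)$.
\end{lemma}

\begin{proof}
McDiarmid's inequality \cite{McD89} states that a function of $q$ independent variables, which changes by at most $k$ when one variable is changed, deviates from its mean by $a$ or more with probability at most $2\exp(-2a^2/(qk^2))$.

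Choose the values of $\xi$ independently and uniformly. The expression between bars then has mean zero, and changing one value of $\xi$ changes it by at most $k\le s$. It suffices to bound it by $\varepsilon r^d$, with $\varepsilon=s^{-1-bs}$, whenever $\psi$ is the indicator function of a point. Each such bound fails with probability at most $2\exp(-2\varepsilon^2r^d/s^2)$. For fixed $s$ their number is polynomial in $r$, so for large $r$ they hold simultaneously with positive probability.
\end{proof}

\begin{hypo}
\label{hypo-parameters}
For the rest of the section, $(s_n)$ is nondecreasing and tends to infinity, $s_n\le n+1$, $r_n=r(s_{n+1})$, and $\xi_n$ is $s_n$-uniform.
\end{hypo}

In particular $r_n\to\infty$ and $s_n/r_{n-1}\to0$. No lower bound is imposed on the speed at which $s_n$ grows.

The {\em $j$-th digit} of $w\in G$ is the class $[w]_j$ of $\lfloor w/L_j\rfloor$ in $(\ZM/r_j\ZM)^d$, integer parts being taken coordinatewise. Put
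\[
\Xi_n(w)=\sum_{j=n-1}^{n+2}\gamma\bigl(\xi_j([w]_j)\bigr)\,.
\]
Along a sequence, a property will be said to hold {\em for most $w$} if it holds on periodic subsets of $G$ whose densities tend to $1$.

\begin{lemma}
\label{lem-local}
Fix $R$. As $n\to\infty$, for most $w$ the sets $Y_{n+3}$ and $Y_{n-1}+\Xi_n(w)$ coincide on $w+[-R,R]^d$.
\end{lemma}

\begin{proof}
Let $j\ge1$, $v\in V_j$ and $C_j=[2s_jL_{j-1},\,L_j-2s_jL_{j-1}]^d$. A sub-block of depth at least $s_j$ has the same position in $Q_j(v)$ as in $Q_j(0)+\gamma(v)$. By \eqref{eq-contain}, a sub-block of smaller depth misses $C_j$ in both positions. The translates of $Q_j(0)+\gamma(v)$ by nonzero vectors of $L_j\ZM^d$ also miss $C_j$. On the cube $L_jk+[0,L_j)^d$, the set $Y_{j+1}$ equals $L_jk+Q_j(\xi_j(k))$. Therefore
\begin{equation}
\label{eq-core}
Y_{j+1}\ \text{ and }\ Y_j+\gamma(\xi_j(k))\ \text{ coincide on }\ L_jk+C_j\qquad(k\in\ZM^d)\,.
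\end{equation}

Suppose that, for $n-1\le j\le n+2$, the point $w$ belongs to
\[
L_j\ZM^d+[3s_jL_{j-1},\,L_j-3s_jL_{j-1}]^d\,.
\]
This excludes a set of density at most $\sum_{j=n-1}^{n+2}6d\,s_j/r_{j-1}$, which tends to $0$. Every partial sum $\zeta$ of the terms of $\Xi_n(w)$ satisfies $\|\zeta\|+R\le4(n+3)+R\le L_{n-2}$ for large $n$. So $w-\zeta+[-R,R]^d$ is contained in $L_j\lfloor w/L_j\rfloor+C_j$ for each of the four values of $j$. The lemma follows by applying \eqref{eq-core} for $j=n+2,n+1,n,n-1$ in turn.
\end{proof}

From here on, consider a sequence of tuples $(t_1,\dots,t_k)$ in $G^k$, with $k\ge2$ fixed, $t_1=0$ and $\max_l\|t_l\|\to\infty$. The index of the sequence is omitted. To each tuple is attached the integer $n$ such that
\[
L_n\le\max_l\|t_l\|<L_{n+1}\,.
\]

\begin{lemma}
\label{lem-separate}
Along a subsequence, there are a fixed nonempty proper subset $I$ of $\{1,\dots,k\}$ and a level $j\in\{n-1,n,n+1\}$ such that, for most $w$,
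\begin{equation}
\label{eq-separate}
[w+t_l]_j\ne[w+t_{l'}]_j\qquad\text{for all } l\in I,\ l'\notin I\,.
\end{equation}
\end{lemma}

\begin{proof}
Pass to a subsequence along which each $t_l/L_n$ converges in $\RM^d/\ZM^d$.

Suppose that some limit is nonzero. Let $I$ be the set of indices with limit zero, which contains $1$, and let $j=n-1$. An equality of digits in \eqref{eq-separate} would put $(t_l-t_{l'})/L_n$ within $1/r_{n-1}$ of $\ZM^d$. This is eventually impossible.

Otherwise $t_l=L_nm_l+o(L_n)$, with $m_l\in\ZM^d$, $m_1=0$ and $1\le\max_l\|m_l\|\le r_n$. Then $[w+t_l]_n=[w]_n+m_l$ for most $w$. Along a further subsequence the set $I=\{l: m_l\in r_n\ZM^d\}$ is constant. If it is proper, take $j=n$.

If it is not, then $t_l=L_{n+1}m'_l+o(L_{n+1})$, with $m'_l\in\ZM^d$, $m'_1=0$ and $\max_l\|m'_l\|=1$. The same argument applies with $j=n+1$ and $I=\{l:m'_l=0\}$.
\end{proof}

Let $\nu_t$ be the image of $\mu$ under $\Lambda\mapsto(T^{t_1}\Lambda,\dots,T^{t_k}\Lambda)$.

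\begin{proposi}
\label{prop-invariance}
If $\nu_t$ converges weakly to $\nu$, there is a nonempty proper subset $I$ of $\{1,\dots,k\}$ such that $\nu$ is invariant when $G$ acts diagonally on the coordinates in $I$ and trivially on the others.
\end{proposi}

\begin{proof}
Take a subsequence, a set $I$ and a level $j$ as in Lemma~\ref{lem-separate}. Let $f_1,\dots,f_k:\Xx\to[0,1]$ be continuous and $R$-local. The function $\prod_lf_l\circ T^{t_l}$ is $(R+L_{n+1})$-local. By \eqref{eq-approx}, its integrals for $\mu$ and for $\mu_{n+3}$ differ by $O(1/r_{n+1})$. Lemma~\ref{lem-local} then gives
\begin{equation}
\label{eq-limit}
\nu(f_1\otimes\dots\otimes f_k)=\lim\ L_{n+3}^{-d}\int_{G\cap[0,L_{n+3})^d}\ \prod_{l=1}^kf_l\bigl(Y_{n-1}+\Xi_n(w+t_l)-w-t_l\bigr)\,dw\,.
\end{equation}

Write $w=w^-+L_ji+L_{j+1}w^+$, with $w^-\in[0,L_j)^d$, $i\in\{0,\dots,r_j-1\}^d$ and $w^+\in\ZM^d$. Fix $w^-$ and $w^+$, put $m_l=\lfloor(w^-+t_l)/L_j\rfloor$, and let $i$ vary. Then:
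\begin{enumerate}[(i)]
\item the set $Y_{n-1}-w-t_l$ does not depend on $i$, because $L_{n-1}$ divides $L_j$;
\item the digits of $w+t_l$ of level less than $j$ do not depend on $i$;
\item the digit of level $j$ is $i+m_l$;
\item the digits of higher level depend only on $w^++\lfloor(i+m_l)/r_j\rfloor$.
\end{enumerate}
The $a$-th coordinate of the vector in (iv) changes at most once as $i_a$ runs from $0$ to $r_j-1$. So the range of $i$ splits into at most $(k+1)^d$ boxes, on each of which the integrand in \eqref{eq-limit} has the form
\[
\psi\bigl(\xi_j(i+m_1),\dots,\xi_j(i+m_k)\bigr)\,,\qquad\psi(v_1,\dots,v_k)=\prod_{l=1}^kf_l\bigl(Z_l+\gamma(v_l)\bigr)\,.
\]
Here the sets $Z_l\in\Xx$ are constant on the box, and $\psi$ is defined on all of $(\ZM^b)^k$. Eventually $k\le s_j$. By Definition~\ref{def-uniform}, the integrand may then be replaced on each box by $\EM\,\psi(U_{m_1},\dots,U_{m_k})$, at a cost of at most $(k+1)^d/s_j$ in the average over $i$.

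Let $e$ be a vector of the standard basis of $\ZM^b$, and replace $f_l$ by $f_l\circ T^{-\gamma(e)}$ for every $l\in I$. The preceding argument applies to the new functions, with the same boxes, and the effect on $\psi$ is to add $e$ to $v_l$ for $l\in I$. Condition \eqref{eq-separate} depends only on $w^-$. When it holds, no residue $m_l$ with $l\in I$ equals a residue $m_{l'}$ with $l'\notin I$. The replacement then amounts to adding $e$ to at most $k$ of the independent variables $U_m$. This changes their joint law by at most $k/s_j$ in total variation.

Hence, for most $w^-$, the average over $i$ changes by at most $(k+2(k+1)^d)/s_j$. This tends to $0$, so the limit in \eqref{eq-limit} is unchanged. Thus $\nu$ is invariant under each $\gamma(e)$ acting on the coordinates in $I$. These vectors generate a dense subgroup of $G$, and the action is continuous.
\end{proof}

\begin{theo}
\label{thm-examples}
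Let $G$ be $\ZM^d$ or $\RM^d$, and let $f$ be a positive function tending to infinity. There is a minimal and uniquely ergodic $G$-system, whose invariant measure is mixing of all orders, such that $P(\rho)\le f(\rho)\rho^d$ for all large $\rho$. For $G=\ZM^d$ it is a subshift on two letters, and it can be chosen so that $p(n)\le f(n)n^d$ for all large $n$.
\end{theo}

\begin{proof}
Let $s_n$ be the largest integer $s\le n+1$ such that
\[
(3r(s))^d\,(9s)^{b\,9^d}\le\inf_{\rho\ge2^n}f(\rho)\,,
\]
and let $s_n=1$ if there is no such positive integer. Set $r_n=r(s_{n+1})$ and choose $\xi_n$ by Lemma~\ref{lem-random}. Then Hypothesis~\ref{hypo-parameters} holds. Since $L_{n-1}\ge2^n$ and $r_{n-1}=r(s_n)$, Proposition~\ref{prop-count} gives $P(\rho)\le f(\rho)\rho^d$ for all large $\rho$. The bound on $p(n)$ follows from \eqref{eq-pP}, after replacing $f$ by a more slowly growing function.

Let $\Omega\subset\Omega_\infty$ be the support of $\mu$. It satisfies the same bound and is uniquely ergodic. It is also minimal, since every nonempty closed invariant subset carries an invariant measure, which must be $\mu$.

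It remains to show that $\nu_t\to\mu^{\otimes k}$ when the mutual distances of $t_1,\dots,t_k$ tend to infinity. This gives $k$-fold mixing, by approximating indicator functions in $L^1(\mu)$ with continuous functions. The proof is by induction on $k$, the case $k=1$ being trivial. By invariance one may assume $t_1=0$.

Let $\nu$ be a limit point, and let $I$ be given by Proposition~\ref{prop-invariance}. By induction, the marginals of $\nu$ on $I$ and on its complement $I^c$ are product measures. The measure $\mu^{\otimes I}$ is ergodic for the diagonal action. For $k=2$ this is the ergodicity of $\mu$, and for $k>2$ it follows from the case $k=2$. Let $F$ and $F'$ be continuous functions of the coordinates in $I$ and in $I^c$ respectively. By Proposition~\ref{prop-invariance}, the integral $\nu(F\otimes F')$ does not change when $F$ is replaced by its average over a large cube of $G$. The mean ergodic theorem gives
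\[
\nu(F\otimes F')=\mu^{\otimes I}(F)\,\mu^{\otimes I^c}(F')\,,
\]
and so $\nu=\mu^{\otimes k}$.
\end{proof}

\end{document}
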